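# FIK without blocking: a short proof of completeness, termination and countermodel extraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balbiani, Gao, Gencer and Olivetti proved that a Hilbert system and a bi-nested sequent calculus are complete for the intuitionistic modal logic FIK. They also proved that proof search in the calculus terminates and returns a finite countermodel from any failed branch. We give a short, self-contained proof of these results. We weaken one saturation condition and enlarge the accessibility relation of the countermodel to match. Blocking then becomes unnecessary, and the whole search strategy is "left rules first". The same proof gives countermodels of single-exponential size. With a short separate reduction, it follows that FIK is coNEXPTIME-complete.

## 1. Introduction

FIK is the intuitionistic modal logic of forward confluent Kripke models. It was introduced in [1], together with a Hilbert system **D**, a cut-free bi-nested calculus **C**, and a cumulative variant **CC** used for proof search. Section 2 recalls all three.

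**Theorem 1.** Let $F$ be a formula of length $n$.

**(a)** The following are equivalent: $F$ is valid; $F$ is derivable in **D**; $\Rightarrow F$ is provable in **C**; $\Rightarrow F$ is provable in **CC**.

**(b)** The proof search of Section 4, which never backtracks, terminates in a finite **CC**-derivation with root $\Rightarrow F$. Every leaf either is an axiom or yields a countermodel to $F$ whose worlds are the nodes of that leaf.

**(c)** Every leaf has at most $2^{O(n^2\log n)}$ nodes.

Parts (a) and (b), with a different search procedure, are the main result of [1]. Part (c) is new.

### Previous proofs

The search in [1] has three kinds of phase, with three local and three global notions of saturation. It blocks a sequent when its whole tree of modal blocks repeats that of an ancestor. The proof shows that saturation and blocking survive later phases, counts the possible trees, and treats blocked sequents separately in the truth lemma.

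Balbiani and Gencer [2] gave a simpler proof of decidability and the finite model property, by selective filtration in the style of Grefe [4]. It starts from the canonical model theorem and repairs several kinds of defect in stages. It does not treat the calculus.

Gao and Olivetti [3] argue by syntactic cut elimination in a different, "shallow" calculus. They state an EXPSPACE upper bound and leave the lower bound open. (See also the remark at the end of Section 7.)

### What is new

In intuitionistic proof search, a goal need not be tried again until the antecedent has grown; see, for example, [5]. For FIK this test looks insufficient, because the modal blocks can keep changing while the antecedent stays fixed. We show that it is sufficient for goals $\Box A$. A world may *reuse a successor of a lower world with the same antecedent*, and this preserves forward confluence (Lemma 2).

The search therefore never compares trees and never blocks. It has one notion of saturation, and it terminates because its sequents have polynomial height and degree.

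Sections 3 and 4 contain this argument. Section 5 supplies the passage from **CC** to **C**, which the arXiv version of [1] states without proof. Section 6 treats **D**. It follows the canonical model idea of [1], including the use of the axiom wCD, but needs only one extension argument and no second truth lemma. The proof of Theorem 1 uses no result from the cited papers.

## 2. The logic and its calculi

### Semantics and axioms

Formulas are built from countably many atoms and $\bot,\top$ by $\wedge,\vee,\supset,\Box,\Diamond$. We write $\neg A$ for $A\supset\bot$.

A *model* $(W,\le,R,V)$ consists of a nonempty preordered set, a binary relation $R$ on it, and a monotone assignment $V$ of sets of atoms to worlds. It must satisfy forward confluence:

> **(FC)** If $x\le x'$ and $xRy$, then $x'Ry'$ for some $y'\ge y$.

Forcing has the usual intuitionistic clauses, together with:

- $x\Vdash\Box A$ iff $y\Vdash A$ whenever $x\le x'Ry$;
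- $x\Vdash\Diamond A$ iff $y\Vdash A$ for some $y$ with $xRy$.

Forcing is *persistent*: if $x\Vdash A$ and $x\le x'$, then $x'\Vdash A$. This follows by induction on $A$, using (FC) for $\Diamond$. A formula is *valid* if it is forced at every world of every model.

The system **D** has the intuitionistic axiom schemes, modus ponens, necessitation, and the following schemes:

- (K□) $\Box(A\supset B)\supset(\Box A\supset\Box B)$
- (K◇) $\Box(A\supset B)\supset(\Diamond A\supset\Diamond B)$
- (N) $\neg\Diamond\bot$
- (DP) $\Diamond(A\vee B)\supset\Diamond A\vee\Diamond B$
- (wCD) $\Box(A\vee B)\supset((\Diamond A\supset\Box B)\supset\Box B)$

### Sequents and rules

We regard a bi-nested sequent
$$\Gamma\Rightarrow\Delta,[S_1],\dots,[S_k],\langle T_1\rangle,\dots,\langle T_l\rangle$$
as a finite tree. Each node $x$ carries an antecedent $\Gamma_x$ and a succedent $\Delta_x$, both consisting of formulas. The blocks $[\,\cdot\,]$ give its *modal children* $y$, written $x\to y$. The blocks $\langle\,\cdot\,\rangle$ give its *upper children*.

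The *left tree* $x^*$ consists of $x$ and the nodes reachable from it along modal edges, with their succedents erased.

A sequent is an *axiom* if some node has $\bot\in\Gamma_x$, or $\top\in\Delta_x$, or a formula on both sides. The logical rules apply at any node $x$. We read them from conclusion to premises, and a slash separates two premises.

| Principal formula | Left rule (formula in $\Gamma_x$) | Right rule (formula in $\Delta_x$) |
|---|---|---|
| $A\wedge B$ | add $A,B$ to $\Gamma_x$ | add $A$ to $\Delta_x$ / add $B$ to $\Delta_x$ |
| $A\vee B$ | add $A$ to $\Gamma_x$ / add $B$ to $\Gamma_x$ | add $A,B$ to $\Delta_x$ |
| $A\supset B$ | add $A$ to $\Delta_x$ / add $B$ to $\Gamma_x$ | add the block $\langle A\Rightarrow B\rangle$ |
| $\Diamond A$ | add the block $[A\Rightarrow\ ]$ | add $A$ to $\Gamma_y$'s succedent $\Delta_y$, where $x\to y$ |
| $\Box A$ | add $A$ to $\Gamma_y$, where $x\to y$ | add the block $\langle\ \Rightarrow[\ \Rightarrow A]\rangle$ |

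Two further rules apply to an upper child $z$ of $x$:

- **(trans)** copies formulas from $\Gamma_x$ to $\Gamma_z$;
- **(inter)** attaches a copy of $y^*$ to $z$ as a modal child, where $x\to y$.

In **C**, the two sides of a node are multisets. The principal formula is deleted, except in left $\Box$, right $\Diamond$ and the first premise of left $\supset$.

In **CC**, the two sides are sets and nothing is deleted. Moreover, if $A\in\Gamma_x$, the right rule for $A\supset B$ just adds $B$ to $\Delta_x$. We call this the *shortcut*.

In [1], **CC** also identifies equal sibling blocks. We keep them apart. Identifying them afterwards turns each rule instance into an instance of the same rule.

### Soundness

Soundness of **D** follows directly from the forcing clauses and persistence. For (wCD), suppose that $w$ forces $\Box(A\vee B)$ and $\Diamond A\supset\Box B$, and let $w\le uRv$. Then $v$ forces $A$ or $B$. If it forces $A$, then $u$ forces $\Diamond A$, hence $\Box B$, so $v$ forces $B$ in any case.

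For the calculi, a *refutation* of a sequent is a map $f$ from its nodes to the worlds of a model with two properties. It sends modal edges into $R$ and upper edges into $\le$. Each $f(x)$ forces all of $\Gamma_x$ and none of $\Delta_x$.

Axioms have no refutation. If the conclusion of a rule has one, then so does some premise:

- for the rules in the table, use the forcing clause of the principal formula;
- for (trans) and the shortcut, use persistence;
- for (inter), start from $f(x)\le f(z)$ and apply (FC) edge by edge. This sends the copy of each node $u$ to a world above $f(u)$, which forces $\Gamma_u$ by persistence.

So all three systems prove only valid formulas.

## 3. Hintikka structures

Consider a nonempty set $W$ of nodes with a preorder $\le$, a relation $\to$, and sets of formulas $\Gamma_x,\Delta_x$ for each node $x$. A node *clashes* if $\bot\in\Gamma_x$, or $\top\in\Delta_x$, or some atom lies in $\Gamma_x\cap\Delta_x$. Each compound formula at $x$ imposes a *requirement*.

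| Formula | Left requirement (formula in $\Gamma_x$) | Right requirement (formula in $\Delta_x$) |
|---|---|---|
| $A\wedge B$ | $A,B\in\Gamma_x$ | $A\in\Delta_x$ or $B\in\Delta_x$ |
| $A\vee B$ | $A\in\Gamma_x$ or $B\in\Gamma_x$ | $A,B\in\Delta_x$ |
| $A\supset B$ | $A\in\Delta_x$ or $B\in\Gamma_x$ | $A\in\Gamma_z$ and $B\in\Delta_z$ for some $z\ge x$ |
| $\Diamond A$ | $A\in\Gamma_y$ for some $y$ with $x\to y$ | $A\in\Delta_y$ whenever $x\to y$ |
| $\Box A$ | $A\in\Gamma_y$ whenever $x\to y$ | condition (†) below |

> **(†)** There are nodes $z\to y$ with $A\in\Delta_y$ such that either $z\ge x$, or $z\le x$ and $\Gamma_z=\Gamma_x$.

The second alternative in (†) is the new ingredient. The corresponding alternative in [1] requires $z=x$.

A *Hintikka structure* is a structure of this kind in which no node clashes, all requirements are met, and the following condition holds.

> **(M)** If $x\le x'$, then $\Gamma_x\subseteq\Gamma_{x'}$, and whenever $x\to y$ there is $y'\ge y$ with $x'\to y'$.

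Write $\Gamma^\Box=\{A:\Box A\in\Gamma\}$.

**Lemma 2.** Every Hintikka structure carries a model $(W,\le,R,V)$ in which each $x$ forces all of $\Gamma_x$ and none of $\Delta_x$.

*Proof.* Let $V(x)$ be the set of atoms in $\Gamma_x$. This is monotone by (M). Define
$$xRy\quad\text{iff}\quad \Gamma_x^\Box\subseteq\Gamma_y\ \text{ and }\ y\le y'\text{ for some }y'\text{ with }x\to y'.$$
By the left requirement for $\Box$, the relation $R$ contains $\to$.

To check (FC), let $x\le x'$ and $xRy$, say with $y\le y'$ and $x\to y'$. By (M) there is $y''\ge y'$ with $x'\to y''$. Then $x'Ry''$ and $y''\ge y$. So we have a model, and forcing is persistent.

Now argue by induction on formulas, for all nodes at once. Atoms and constants are correct because no node clashes. The cases of $\wedge$, $\vee$, right $\supset$ and left $\Diamond$ are immediate from their requirements. Four cases remain.

- *$A\supset B\in\Gamma_x$.* Each $x'\ge x$ has $A\supset B\in\Gamma_{x'}$. So $x'\nVdash A$ or $x'\Vdash B$.
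- *$\Box A\in\Gamma_x$.* If $x\le x'Ry$, then $A\in\Gamma_{x'}^\Box\subseteq\Gamma_y$. So $y\Vdash A$.
- *$\Diamond A\in\Delta_x$.* If $xRy$, choose $y'\ge y$ with $x\to y'$. Then $A\in\Delta_{y'}$, so $y'\nVdash A$. By persistence, $y\nVdash A$.
- *$\Box A\in\Delta_x$.* Take $z\to y$ as in (†), so that $y\nVdash A$. If $z\ge x$, we are done. Otherwise $z\le x$, and (M) gives $y'\ge y$ with $x\to y'$. Also $\Gamma_x^\Box=\Gamma_z^\Box\subseteq\Gamma_y$. Hence $xRy$, and $x\nVdash\Box A$. ∎

## 4. Proof search

Start from $\Rightarrow F$ and repeat the following step.

> Take a leaf that has no clashing node and has an unmet requirement. Choose such a requirement, **a left one if there is any**, and apply the **CC**-rule for its formula.

For left $\Box$ and right $\Diamond$, use a child at which the requirement fails.

When the rule creates an upper child $z$ of $x$, the step also applies (trans) to all of $\Gamma_x$ and (inter) once to each modal child of $x$. We call such a step a *jump*. After a jump, the tree at $z$ is a copy of $x^*$ with one addition:

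- for $A\supset B$, the formulas $A\in\Gamma_z$ and $B\in\Delta_z$;
- for $\Box A$, an extra modal child $\Rightarrow A$.

The requirements refer to a preorder $\le$ on the nodes. We take the least one that puts each node below its copies, counting $z$ as the copy of $x$.

Call a step *left* or *right* according to the side of its principal formula. A node is *frozen* from the moment a right step is applied, at any node, to a sequent that contains it.

**Lemma 3.** No left step is applied at a frozen node, and its left tree never changes. Condition (M) holds throughout the search.

*Proof.* When a right step is applied, all left requirements are met. Call the nodes present just before that step *old*. Right steps add only succedent formulas and new nodes, and none of these nodes is a modal child of an old node. A left step at a new node affects only new nodes. Neither kind of step changes the left tree of an old node or spoils a left requirement there. So no left step at an old node is ever called for.

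A jump freezes the nodes that it copies, and the copies can only grow. Hence (M) holds between each node and its copies, and it passes to the preorder they generate. ∎

**Lemma 4.** Every sequent in the search has at most $N=((h+1)n)^h$ nodes, where $h=n^2+2n$.

*Proof.* The *level* of a node is the number of modal edges on its path from the root. Let $\Sigma_k$ be the set of subformulas that occur in $F$ under exactly $k$ modalities. Put $n_k=|\Sigma_k|$, so that $\sum_k n_k\le n$.

By inspection of the rules, all formulas at level $k$ lie in $\Sigma_k$. Every node is created either with a formula in it or as a copy of a node of the same level. So only levels with $n_k\ge1$ occur.

*Height.* Let $x_0,\dots,x_m$ be a path of upper edges at level $k$. For $i<m$, let $E_i$ be the principal formula of the jump that created $x_{i+1}$. By Lemma 3, the sets $\Gamma_{x_i}$ form an increasing chain, and $\Gamma_{x_0},\dots,\Gamma_{x_i}$ have not changed since that jump.

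We claim that the pairs $(|\Gamma_{x_i}|,E_i)$ are distinct. Suppose that $i<j$ give the same pair. Then $\Gamma_{x_{i+1}}=\Gamma_{x_j}$.

- If $E_i=A\supset B$, then $A\in\Gamma_{x_j}$. The step at $x_j$ would have been the shortcut.
- If $E_i=\Box A$, then (†) was already met at $x_j$, with $z=x_{i+1}$.

Both cases are impossible, so $m\le n_k(n_k+1)$. A path from the root therefore has at most $\sum_{k:\,n_k\ge1}(n_k^2+n_k+1)\le h$ nodes.

*Degree.* A formula causes at most one jump at a given node, so each node has at most $n$ upper children.

A node has at most $n$ modal children besides those it receives by being a copy. Indeed, it gets at most one for each $\Diamond$-formula, and possibly one from the $\Box$-jump that created it. A copy has one more upper edge on its path from the root than its original has. By induction on $j$, a node with $j$ upper edges on that path has at most $(j+1)n\le hn$ modal children.

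So each node has at most $(h+1)n$ children, and the bound follows. ∎

**Proof of Theorem 1(b) and (c).** In each premise, a step adds a node or adds a new subformula of $F$ to one side of a node. By Lemma 4, every branch has at most $(2n+1)N$ steps. Steps have at most two premises, so the search ends in a finite derivation.

A leaf with a clashing node is an axiom. Any other leaf meets all requirements and satisfies (M), so it is a Hintikka structure. Its root has $F$ in the succedent, and Lemma 2 gives a countermodel with at most $N=2^{O(n^2\log n)}$ worlds. ∎

In particular, if $F$ is valid, then every leaf has a clashing node, and the search is a **CC**-proof.

**Example.** In [1], blocking is motivated by the antecedent $\Gamma=\{\neg\Box a,\neg\Box b\}$, which keeps producing the goals $\Box a$ and $\Box b$. Jumps on $\Box a$ and then on $\Box b$ give nodes $x_0\le x_1\le x_2$, all with antecedent $\Gamma$, and a modal child $y$ of $x_1$ with $a\in\Delta_y$. The goal $\Box a$ returns at $x_2$, where the copy of $y$ has lost its succedent. The search in [1] jumps again. Here (†) is already met, and the model has $x_2Ry$.

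## 5. Completeness of C

**Lemma 5.** If every leaf of the search has a clashing node, then $\Rightarrow F$ is provable in **C**.

*Proof.* We replay the search in **C**, which deletes some principal formulas and has no shortcut.

Call a formula on one side of a node *spent* once it has been principal in a step where the corresponding rule of **C** deletes it. Copies of spent formulas are also spent. The requirement of a spent formula stays met. For a left formula this remains true in copies, because the witnesses lie in the left tree. So a spent formula is never principal again. Being compound, it is not needed for a clash either.

Along each branch we maintain a **C**-sequent in which every node $x$ of the search has one or more *representatives*, subject to three conditions.

1. Each representative of $x$ has all unspent formulas of $\Gamma_x$ in its antecedent. Its modal children represent those of $x$, one for one.
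2. Each unspent formula of $\Delta_x$ is in the succedent of some representative of $x$.
3. A node that is not frozen has only one representative.

A left step acts only on unfrozen nodes, so we apply the same rule to their unique representatives. A right step uses just one formula of $\Delta_x$ and the left tree $x^*$. We replay it at a representative holding that formula.

If this right step is the shortcut for $A\supset B$, we make a jump in **C** instead. This creates a copy of the representative's left tree, with $B$ in the succedent of its root and a harmless extra $A$ in the antecedent. We count its nodes as further representatives of the nodes of $x^*$, all of which are frozen.

Thus conditions 1–3 are preserved. By conditions 1 and 2, a clash in the search gives an axiom of **C**. ∎

## 6. Completeness of D

For sets of formulas, write $X\vdash Y$ if **D** derives $\bigwedge X_0\supset\bigvee Y_0$ for some finite $X_0\subseteq X$ and $Y_0\subseteq Y$. Take as nodes all partitions $x=(\Gamma_x,\Delta_x)$ of the set of formulas such that $\Gamma_x\nvdash\Delta_x$. Each $\Gamma_x$ is then deductively closed.

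*Every pair with $X\nvdash Y$ extends to a node.* Enumerating the formulas, extend $X$ to a maximal $\Gamma$ with $\Gamma\nvdash Y$, and let $\Delta$ be its complement. Then $Y\subseteq\Delta$, and by maximality
$$\Gamma\cup\{E\}\vdash Y\quad\text{for every }E\in\Delta.\tag{1}$$
Hence $\Gamma\nvdash\Delta$, by disjunction elimination.

Write $\Delta^\Diamond=\{A:\Diamond A\in\Delta\}$. Define
$$x\le y\ \text{ iff }\ \Gamma_x\subseteq\Gamma_y,\qquad\quad x\to y\ \text{ iff }\ \Gamma_x^\Box\subseteq\Gamma_y\text{ and }\Delta_x^\Diamond\subseteq\Delta_y.$$
By necessitation and (K□), $\Gamma_x^\Box\vdash\{A\}$ implies $\Box A\in\Gamma_x$. By (N) and (DP), the set $\Delta_x^\Diamond$ contains $\bot$ and is closed under $\vee$.

We check that this is a Hintikka structure. A clash, or a failed requirement for $\wedge$, $\vee$ or left $\supset$, would give $\Gamma_x\vdash\Delta_x$. The requirements for left $\Box$ and right $\Diamond$ hold by definition. For $A\supset B\in\Delta_x$, extend the pair $(\Gamma_x\cup\{A\},\{B\})$.

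*Left $\Diamond$ and (M).* Let $X$ be a nonempty set such that $\Diamond\bigwedge X_0\in\Gamma_x$ for all nonempty finite $X_0\subseteq X$. Then $\Gamma_x^\Box\cup X\nvdash\Delta_x^\Diamond$. Otherwise we would have $\Box(\bigwedge X_0\supset E)\in\Gamma_x$ for some such $X_0$ and some $E\in\Delta_x^\Diamond$, and (K◇) would put $\Diamond E$ in $\Gamma_x$. So there is a node $y$ with $x\to y$ and $X\subseteq\Gamma_y$.

Taking $X=\{A\}$ meets the requirement of $\Diamond A\in\Gamma_x$. If $w\le x$ and $w\to v$, we may take $X=\Gamma_v$, because $A\in\Gamma_v$ implies $\Diamond A\in\Gamma_w\subseteq\Gamma_x$. This gives (M).

*Right $\Box$.* Let $\Box A\in\Delta_x$. Extend $(\Gamma_x,\{\Box A\})$ as above to a node $z\ge x$. Suppose that $\Gamma_z^\Box\vdash\Delta_z^\Diamond\cup\{A\}$. Then $\Box(E\vee A)\in\Gamma_z$ for some $E$ with $\Diamond E\in\Delta_z$. By (1), $\Diamond E\supset\Box A\in\Gamma_z$. Now (wCD) gives $\Box A\in\Gamma_z$, a contradiction. So $(\Gamma_z^\Box,\Delta_z^\Diamond\cup\{A\})$ extends to a node $y$, and $z\to y$ meets (†).

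If **D** does not derive $F$, some node has $F\in\Delta_x$, and Lemma 2 shows that $F$ is not valid. Together with soundness and Sections 4 and 5, this proves Theorem 1(a). The proof of Theorem 1 is complete. ∎

## 7. A by-product: the exact complexity

This section is not needed for Theorem 1. It answers the question left open in [3].

**Corollary 6.** Validity in FIK is coNEXPTIME-complete.

*Proof.* To verify non-validity, guess a countermodel of the size given by Theorem 1(c) and check it.

For hardness we use oracle-3-satisfiability, which is NEXPTIME-complete [6]. An instance consists of a number $s\ge1$ and a Boolean formula $\beta(p_1,\dots,p_m,t_1,t_2,t_3)$ with $m\ge3s$. For $\alpha\in\{0,1\}^m$, let $\alpha_{(1)},\alpha_{(2)},\alpha_{(3)}$ be its first three blocks of $s$ bits. The question is whether some $f:\{0,1\}^s\to\{0,1\}$ makes
$$\beta\big(\alpha,f(\alpha_{(1)}),f(\alpha_{(2)}),f(\alpha_{(3)})\big)$$
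true for every $\alpha$.

Take further atoms $a,t,q_0,\dots,q_m$. For an atom $p$, write $p^1=p$ and $p^0=\neg p$. For $e\in\{0,1\}$, $1\le i\le m$ and $1\le j\le3$, put
$$P_i^e=\bigwedge_{k=0}^s\Box^kp_i^e,\qquad L_j^e=\Diamond\big((a\equiv p_{(j-1)s+1})\wedge\dots\wedge\Diamond((a\equiv p_{js})\wedge t^e)\cdots\big).$$
Here $\equiv$ is bi-implication, and $L_j^e$ has $s$ nested diamonds. Let $H$ be the conjunction of:

1. $\Box^k(\Diamond a\wedge\Diamond\neg a)$ for $0\le k<s$, and $\Box^s(t\vee\neg t)$;
2. $((P_i^0\supset q_i)\vee(P_i^1\supset q_i))\supset q_{i-1}$ for $1\le i\le m$;
3. $\neg\big(L_1^{e_1}\wedge L_2^{e_2}\wedge L_3^{e_3}\wedge\neg\beta(\vec p,e_1,e_2,e_3)\big)$ for all bits $e_1,e_2,e_3$, read inside $\beta$ as $\bot$ or $\top$.

Item 2 is a branching device of the kind used for intuitionistic PSPACE-hardness [7]. The formula $H\supset q_0$ has polynomial size. We show that it has a countermodel exactly when $f$ exists.

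Suppose that $w\Vdash H$ and $w\nVdash q_0$. By item 1, for each $\sigma\in\{0,1\}^s$ we can choose a path $wRw_1R\cdots Rw_s$ and a bit $f(\sigma)$ with $w_k\Vdash a^{\sigma_k}$ and $w_s\Vdash t^{f(\sigma)}$.

Fix $\alpha$. Applying item 2 for $i=1,\dots,m$ in turn gives $u\ge w$ that forces every $P_i^{\alpha_i}$. By (FC), the chosen paths lift to paths from $u$. So $u\Vdash L_j^{e_j}$ with $e_j=f(\alpha_{(j)})$. If $\beta(\alpha,e_1,e_2,e_3)$ were false, $u$ would also force $\neg\beta(\vec p,e_1,e_2,e_3)$, contrary to item 3.

Conversely, given $f$, take as worlds the pairs $(\alpha,\sigma)$ of bit strings with $|\alpha|\le m$ and $|\sigma|\le s$. Let $\le$ extend $\alpha$ and fix $\sigma$. Let $R$ fix $\alpha$ and append one bit to $\sigma$. Then (FC) holds. Make

- $a$ true when $\sigma$ ends in 1;
- $t$ true when $|\sigma|=s$ and $f(\sigma)=1$;
- $p_i$ true when $|\alpha|\ge i$ and $\alpha_i=1$;
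- $q_i$ true when $|\alpha|>i$.

The pair of empty strings forces item 1 and does not force $q_0$. It forces item 2, because a string $\alpha$ of length less than $i$ has extensions of length $i$ ending in either bit. For item 3 it suffices, by persistence, to consider worlds with $|\alpha|=m$ and $\sigma$ empty. There $L_j^{e_j}$ implies $e_j=f(\alpha_{(j)})$, so the three formulas $L_j^{e_j}$ together imply $\beta(\vec p,e_1,e_2,e_3)$. ∎

**Remark.** Corollary 6 implies the EXPSPACE bound stated in [3], independently of the shallow calculus. That calculus, as displayed in the arXiv version of [3], appears to need an amendment. It has no cut-free proof of the valid formula $\Diamond\Diamond(p\vee q)\supset\Diamond\Diamond p\vee\Diamond\Diamond q$. Before $p\vee q$ can be split, a derivation must either choose a disjunct of the goal or use the rule for $\Diamond$ inside a block, which discards the goal. Either move leaves an invalid premise.
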